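# A classification of exponential maps with infinite singular orbit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Laubner, Schleicher and Vicol classified postsingularly finite exponential maps by preperiodic addresses. We extend their classification to all slow non-recurrent addresses, and to all bounded addresses outside a set of Hausdorff dimension zero. For each such address there is a unique map whose dynamic ray lands at the singular value. The parameter ray lands at this map, and the map is combinatorially rigid.

## 1. Introduction

Put $f=f_c(z)=e^z+c$, $z_n=z_n(c)=f_c^n(c)$ and $F(t)=e^t-1$. An *address* is a sequence $s=s_0s_1\ldots\in\mathbb Z^{\mathbb N}$. Addresses carry the lexicographic order, the product topology and the shift $\sigma$.

If $|s_i|\le F^i(x)$ for some $x$ and all $i$, then $s$ has a dynamic ray $g_s=g_s^c$ and a parameter ray $G_s$. Such an address is *slow* if one $x$ works for $\sigma^ns$ for infinitely many $n$, and *fast* otherwise. Bounded addresses are slow. An address is *non-recurrent* if some prefix of it occurs in it only once.

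The map $f_c$ is conjugate to $\lambda e^z$ with $\lambda=e^c$. Adding $1$ to all entries of an address corresponds to adding $2\pi\mathrm i$ to $c$, so we do not need the normalization $s_0=0$ of [LSV].

### Previous results

* For strictly preperiodic $s$, there is a unique $c$ such that $g_s^c$ lands at $c$, and $G_s$ lands there. Itineraries determine which addresses give the same map [LSV]. The proof uses the Thurston-type criterion of [HSS]. That criterion has been extended to other entire maps, most recently in [T], but it concerns finite singular orbits.
* Periodic parameter rays land at parabolic parameters (Schleicher; see [R]). Fast parameter rays land at escaping parameters, and these are classified in [FRS].
* If $c$ lies in the Julia set and has bounded orbit, some ray lands at $c$ [BL].
* Non-escaping, combinatorially non-recurrent maps are combinatorially rigid [B].

The last two results start from a given map and do not say which addresses occur. Rempe and Schleicher [RS2] conjecture that all parameter rays land and that all fibers are trivial. I know of no earlier landing theorem for parameter rays at slow addresses that are not eventually periodic, nor of a rigidity theorem for combinatorially recurrent non-escaping maps with only repelling cycles.

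### New results

For non-periodic $s$, let $I_k$ be the interval $(ks,(k+1)s)$. An address $r$ has *itinerary* $u$ if $\sigma^jr\in I_{u_j}$ for all $j$. The itinerary $K=k_0k_1\ldots$ of $s$ is its *kneading sequence*. For $j\ge1$, let $\rho(j)$ be the length of the longest common prefix of $K$ and $\sigma^jK$.

Put $h_p(x)=F^p(x+2)$. A time $n\ge1$ is *$p$-good* if, for all $i\ge0$,
$$|s_{n+i}|\le F^i(p),\qquad j+\rho(j)<n+h_p(i)\quad(1\le j\le n+i).$$

**Definition.** A non-periodic address is *tame* if, for some $p$, it has infinitely many $p$-good times and one of the following holds.

* (T1) $\rho$ is bounded.
* (T2) For every $j\ge0$, we have $|s_j|\le h_p(j)$, and $(j,h_p(j)]$ contains a $p$-good time.

**Theorem A.** *Let $s$ be tame.*

1. *There is exactly one parameter $c=c(s)\in\mathbb C$ for which $g_s^c$ lands at $c$. Its singular value does not escape.*
2. *The parameter ray $G_s$ lands at $c(s)$.*
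3. *For $c=c(s)$, a ray $g_{s'}$ lands at $c$ if and only if $s'$ has itinerary $K$ with respect to $s$. There are finitely many such $s'$. They are tame and satisfy $c(s')=c(s)$.*
4. *If $c'$ is non-escaping, and its periodic and preperiodic rays land together in the same pattern as those of $c(s)$, then $c'=c(s)$.*

**Theorem B.** *Every slow non-recurrent address is tame. For each $M$, the addresses in $\{-M,\dots,M\}^{\mathbb N}$ that are not tame form a set of Hausdorff dimension zero, in the usual symbolic metric.*

**Theorem C.** *The map $s\mapsto c(s)$ sends the bounded non-recurrent addresses onto the set of parameters whose singular value lies in the Julia set and has bounded orbit. Its fibers are given by Theorem A(3).*

Strictly preperiodic addresses are non-recurrent, so this contains the classification of [LSV]. It also shows that almost every parameter ray with entries in $\{-M,\dots,M\}$ lands at a rigid parameter. Almost all of these addresses are recurrent. The conjecture of [RS2] is not settled here for the remaining addresses.

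The main work is an a priori bound on the singular orbit at good times (§5) and a uniqueness argument based on Jensen's formula (§7). We do not use Thurston's iteration. The second part of Theorem B is modelled on Smirnov's work on polynomials [Sm].

## 2. Known facts about rays

Write $\Pi(x)=\{\operatorname{Re}z\ge-x,\ |\operatorname{Im}z|\le x\}$.

**(R1)** [SZ] Dynamic rays are disjoint injective curves of escaping points, with $f(g_r(t))=g_{\sigma r}(F(t))$. The variable $t$ is the *potential*. Their vertical order at $+\infty$ is the order of their addresses. They are obtained by pulling back their tails, and depend holomorphically on $c$ where defined. If $c$ does not escape and $r$ is slow, then $g_r$ is defined on $(0,\infty)$. For such $c$, the point $g_r(t)$ is continuous in $r$ among addresses with a common bound.

**(R2)** For $c$ in a bounded set there is $T_0$ such that the following hold for $x\ge T_0$.

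* (i) If $|r_i|\le F^i(x)$ for all $i$, then $g_r^c(t)$ is defined for $t\ge2x$ and is continuous in $(c,r,t)$. The function $\varepsilon_r(t)=g_r(t)-t-2\pi\mathrm ir_0$ and its first two derivatives are bounded by $e^{-t/3}$.
* (ii) If $f^i(w)\in\Pi(F^i(x))$ for all $i\ge0$ and $\operatorname{Re}w\ge4x$, then $w=g_r(t)$, with $r$ as in (i) and $|t-\operatorname{Re}w|<1$.

These are the standard tail estimates [SZ, FS]. Part (i) comes from the contracting recursion
$$\varepsilon_r(t)=\log\bigl(1+e^{-t}(2\pi\mathrm ir_1-c-1+\varepsilon_{\sigma r}(F(t)))\bigr).$$
In (ii), induction gives $\operatorname{Re}f^{i+1}(w)=F(\operatorname{Re}f^i(w))+O(1)$. Take $t=\lim F^{-i}(\operatorname{Re}f^i(w))$, and let $r_i$ be the integer nearest to $\operatorname{Im}f^i(w)/2\pi$. Expansion then forces $w=g_r(t)$.

**(R3)** [FRS] No dynamic ray lands at a point of a dynamic ray, because tails are accumulated from both sides by other tails.

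**(R4)** For slow $s$ and $t>0$, there is exactly one $c=G_s(t)$ with $g_s^c(t)=c$, and $G_s$ is continuous [FS]. Moreover, $G_s(t)$ does not tend to $\infty$ as $t\to0$ [RS1, FRS].

**(R5)** [R] A periodic ray lands at a repelling or parabolic periodic point unless $c$ lies on a ray of its cycle. We also use three standard facts. There is at most one non-repelling cycle. Periodic rays landing together have equal periods. The closure of a cycle of rays landing at repelling points moves holomorphically under perturbation.

**(R6)** [BL] If $c$ is in the Julia set and has bounded orbit, then a ray $g_s$ with bounded address lands at $c$, and the length of $g_{\sigma^ns}((0,t])$ tends to $0$ with $t$, uniformly in $n$.

**(R7)** A holomorphic motion of a closed set over a conformal disc extends to the plane [Sl]. Hence two points that move continuously and avoid the set are separated by it for all parameters or for none. If the set always avoids $c$, its preimage under $f_c$ also moves holomorphically.

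## 3. Periodic pairs around an address

Let $s$ be non-periodic. The inverse of $\sigma|I_k$ is given by $L_k(r)=kr$ for $r>s$ and $L_k(r)=(k+1)r$ for $r<s$. It preserves cyclic order. An address $r$ with itinerary $u$ therefore satisfies
$$r_j=u_j+[\sigma^{j+1}r<s],\tag{1}$$
where the bracket is $1$ if the inequality holds and $0$ otherwise.

For a word $v$, let $L_v$ be the corresponding composition. Its image $A(v)$ is the open set of addresses whose itinerary begins with $v$. Write $K|_n$ for the prefix of length $n$, and $A_n=A(K|_n)$. Induction gives two facts.

* **(S1)** $L_v$ is undefined exactly at those $\sigma^is$, $0\le i<|v|$, for which the last $i$ letters of $v$ form a prefix of $K$. On each complementary interval it has the form $r\mapsto wr$ with $|w|=|v|$.
* **(S2)** If neither of $v,v'$ is a prefix of the other, no pair in $A(v)$ is linked with a pair in $A(v')$. Two pairs are *linked* if they alternate in the order.

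**Lemma 1.** *Suppose $K$ is not periodic. There are periodic addresses $a_1<a_2<\dots<s<\dots<b_2<b_1$ with the following properties.*

1. *The addresses $a_\nu,b_\nu$ lie on one cycle, whose period increases strictly with $\nu$. They have the same itinerary, no shift of which is a shift of $K$.*
2. *Given $\ell$, for all large $\nu$ we have $\sigma^js\notin[a_\nu,b_\nu]$ whenever $\rho(j)\le\ell$.*

The proof uses the internal addresses of Lau and Schleicher and a form of Thurston's minor leaf argument.

*Proof. Step 1: principal times.* Let $\prec$ be the cyclic order cut at $s$, so that addresses above $s$ come first. Call $n$ *principal* if $L_{K|_n}$ is increasing from $\prec$ to $<$. The number $1$ is principal.

Suppose $n$ is principal, and put $m=\rho(n)$ and $k=k_{n+m}\ne k_m$. Then $\sigma^ms\notin I_k$, and $L_{K|_m}$ sends $\sigma^ms$ to $s$. Thus $L_{K|_m}$ is increasing from $(I_k,<)$ to $\prec$, and $n+m+1$ is principal. So there are infinitely many principal $n$.

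Fix one, and put $L=L_{K|_n}$. The one-sided limits $x=L(s^+)$ and $y=L(s^-)$ are the infimum and supremum of $A_n$. They satisfy $x<s<y$ and $\sigma^nx=\sigma^ny=s$.

*Step 2: if $i\ge1$ and $i+\rho(i)<n$, then $\sigma^is\notin[x,y]$.* Let $J_j$ be the closed interval with endpoints $\sigma^jx,\sigma^jy$. For $j\le n-2$ both endpoints lie in $I_{k_j}$. For $j=n-1$ they are the endpoints of $I_{k_{n-1}}$.

For $j<n$, these endpoints are not linked with any pair in $A_n$. Indeed, linking would persist under $\sigma$ until we reach $J_{n-1}$, where it is impossible. Hence $s\in J_j$ implies $J_0\subset J_j$.

Suppose $\sigma^is\in J_0$. Since $s$ is not periodic, $\sigma^is$ lies strictly between $s$ and another point of $A_n$. By (S2), so does all of $A(k_i\ldots k_{n-1})$. Thus $J_i\subset J_0$ and $s\notin J_i$.

Let $j<i$ be the last index with $s\in J_j$. By (1), the two endpoints of $J_l$ have the same first entry for $j\le l<i$. So the endpoints of $J_i$ have a strictly shorter common prefix than those of $J_j$. This contradicts $J_i\subset J_0\subset J_j$.

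*Step 3: $L$ has no fixed point.* Suppose $L(e)=e>s$; the case $e<s$ is symmetric. Let $s=d_0<\dots<d_q$ be the points of $[s,e)$ where $L$ is undefined. Write $L(r)=w_lr$ on the interval to the right of $d_l$.

For any word $w$, we have $wr>r$ if $r<www\ldots$, and $wr<r$ if $r>www\ldots$. Thus $w_qd_q>d_q$, while $w_0d_0=x<d_0$. Take the first $l$ with $w_ld_l\ge d_l$. Then $d=d_l$ satisfies
$$x\le w_{l-1}d<d\le w_ld\le y.$$

By (S1), $d=\sigma^is$ with $0<i<n$, and $w_{l-1}d$ and $w_ld$ are the left and right limits of $L_{K|_{n-i}}$ at $s$. This map preserves cyclic order, so its image $A_{n-i}$ misses $[w_{l-1}d,w_ld]$. Hence $\rho(i)<n-i$, contradicting Step 2.

*Step 4: a periodic pair.* Let $u$ be the infinite repetition of $K|_n$. Some prefix of $K$ does not occur in $u$. Choose $M$ so that every address beginning with $s|_M$ has an itinerary beginning with that prefix.

Take $r$ outside the orbit of $s$, and let $e$ be a limit point of $L^q(r)$ as $q\to\infty$; one exists by (1). No shift of $e$ begins with $s|_M$, and $e$ has itinerary $u$. By (1), each state $(j\bmod n,\ e_j\ldots e_{j+M-1})$ determines the preceding state. There are finitely many states, so $e$ is periodic.

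The map $L$ permutes the $\sigma^n$-orbit of $e$, is increasing on each side of $s$, and has no fixed point. So this orbit contains addresses $a<s<b$. Both have itinerary $u$ and lie in $[x,y]$.

*Step 5: letting $n\to\infty$.* The periods of $u$ tend to infinity, because $u\to K$. By (S2), $A_{n'}\subset(a,b)$ for large $n'$. Passing to a subsequence gives the nesting and assertion 1.

The endpoints $x,y$ converge monotonically to addresses $x_\infty,y_\infty$, each a limit of points of $A_n$. If $\sigma^lx_\infty=s$ with $l\ge1$, continuity of itineraries at $s$ would give $\sigma^lK=K$. So $x_\infty$ has itinerary $K$, and likewise $y_\infty$.

For large $n$ it follows that $[x,x_\infty]\cup[y_\infty,y]\subset A_{\ell+1}$. By Step 2, no $\sigma^js$ with $j\ge1$ lies in $[x_\infty,y_\infty]$. This proves assertion 2. ∎

## 4. Marked parameters and frames

In §§4–8, $s$ is tame, $h=h_p$, and "good" means $p$-good. All $\rho(j)$ are finite, so $K$ is not periodic. Fix an integer $N\ge h(0)$. For good $n$,
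$$k_j\ldots k_{n+N-1}\text{ is not a prefix of }K\qquad(1\le j\le n).\tag{2}$$

By (R5), for any $c$ and all large $\nu$, the rays in the cycle of $a_\nu$ land at repelling points. Let $\Gamma_\nu$ be the union of their closures. These sets are disjoint and forward invariant, so any given orbit avoids $\Gamma_\nu$ for large $\nu$.

Apply this to the singular orbit. For large $\nu$, each $f^{-m}(\Gamma_\nu)$ then moves holomorphically near $c$. Its components are *stars*: finitely many rays with a common landing point. These sets increase with $m$ and avoid $g_s$. We use the classical fact that if a closed subset of the plane separates two points, then one of its components does.

Call $c$ *adapted* if, for all large $\nu$:

* (A1) $g_{a_\nu}$ and $g_{b_\nu}$ land together;
* (A2) no $f^{-m}(\Gamma_\nu)$ separates $c$ from $g_s$.

Let $W_\nu$ be the open region bounded by the pair in (A1) that contains $g_s$. It contains $c$.

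Call $c$ *marked* if $c=G_s(t_c)$ with $t_c>0$, or if $g_s$ lands at $c$, in which case we put $t_c=0$. By (R1) and (R3), $\gamma_c=\{c\}\cup g_s((t_c,\infty))$ is then an arc disjoint from all its forward images.

Let $\gamma$ be any arc from $c$ to $\infty$ that agrees with $g_s$ near $\infty$. Its preimage cuts the plane into strips $S_k$. Label them so that $S_k$ contains the far ends of the rays with addresses in $I_k$. Let $\mathcal L_k:\mathbb C\setminus\gamma\to S_k$ be the inverse of $f$, and put
$$D(v)=\{z:f^i(z)\in S_{v_i}\text{ for }0\le i<|v|\}.$$

**Lemma 2.** *Every parameter $c_0$ in the closure of the marked parameters is adapted.*

*Proof.* Fix $\nu$ large for $c_0$. By (R7), it suffices to prove (A1) and (A2) for marked $c$ near $c_0$. Use $\gamma=\gamma_c$, whose points have itinerary $K$ with respect to the strips.

The invariant set $\Gamma_\nu$ misses $\gamma$, since the omitted value $c$ is not periodic. So every closed ray in $\Gamma_\nu$ has the itinerary of its address. By Lemma 1, $\gamma$ misses all preimages of $\Gamma_\nu$. This is (A2).

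Each $D(v)$ contains $\gamma$ or is disjoint from it, and $D(kv)=\mathcal L_k(D(v)\setminus\gamma)$. By induction, all $D(v)$ are simply connected domains.

Let $q$ and $u$ be the period and itinerary of $a_\nu$. Choose $m$ so that $K|_m$ does not occur in $u$. Then $\mathcal L_{u_0}\circ\dots\circ\mathcal L_{u_{q-1}}$ is a self-map of $D(u|_m)$. The landing points of $g_{a_\nu}$ and $g_{b_\nu}$ are attracting fixed points of it. They coincide by the Schwarz lemma. ∎

Now fix an adapted $c_0$. Choose $\nu$ so large that $\sigma^js\notin[a_\nu,b_\nu]$ whenever $\rho(j)\le h(N)$, and for all $j\ge1$ in case (T1). Write $\Gamma=\Gamma_\nu$, $W=W_\nu$ and $W'=W_{\nu+1}$.

Choose a disc $U$ about $c_0$ such that $\Gamma_\nu\cup\Gamma_{\nu+1}$ moves holomorphically over a neighbourhood of $\overline U$, and $W'$ contains a disc of fixed radius about $c$ for all $c\in\overline U$.

For $c\in U$, a *frame of depth $M$* is a connected set $Z\subset W'$, together with an arc $\gamma\subset Z$ as above, such that
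$$f^j(Z)\cap(\gamma\cup\Gamma)=\emptyset\qquad(1\le j\le M).$$
By connectedness, $Z\subset D(K|_M)$. Likewise, $f^j(Z)$ misses $W$ if $1\le j\le M$ and $\sigma^js\notin[a_\nu,b_\nu]$.

A point is *framed* if it belongs to frames of every depth. If $c\in U$ is marked, then $c$ is framed, using $Z=\gamma=\gamma_c$.

**Lemma 3.** *If $c_0$ is non-escaping, it has frames of every depth containing $g_s$. If it is also marked, these frames contain every $g_{s'}$ whose address has itinerary $K$.*

*Proof.* Choose $\mu>\nu$ with $\sigma^js\notin[a_\mu,b_\mu]$ for $1\le j\le M$. Let $Z$ be the component containing $c_0$ of the complement of $f^{-M}(\Gamma_\nu\cup\Gamma_{\nu+1}\cup\Gamma_\mu)$.

By (A2), $Z$ contains $g_s$, and hence a suitable arc $\gamma$. Also $Z\subset W_\mu\subset W'$, whereas $f^j(Z)$ misses $W_\mu$ for $1\le j\le M$. So $Z$ is a frame.

Suppose $c_0$ is marked. The ray $g_{s'}$ avoids all the stars just removed. If it is not in $Z$, two rays of one star have addresses linked with $s,s'$. That star avoids all preimages of $\gamma_{c_0}$, so these addresses have a common itinerary, different from $K$. This contradicts (S2). ∎

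## 5. A priori bounds

Call a function *elementary* if it is bounded by some $h_q$. Sums, products and compositions of nonnegative elementary functions are elementary. Moreover, $h_q(i)\le F^i(h_q(0))$.

Below, $C$ is a constant and $E$ is an increasing elementary function. They may change from line to line, but depend only on $s,\nu,U$.

For any frame,
$$w\in S_k,\ f(w)\notin W\quad\Longrightarrow\quad w\in\Pi(C)+2\pi\mathrm ik.\tag{3}$$
Indeed, $\mathcal L_k(\mathbb C\setminus W)$ avoids a left half-plane. Its boundary consists of the closed rays with addresses $kb_\nu$ and $(k+1)a_\nu$. By (R2) and compactness of $\overline U$, these lie in such a half-strip.

Next,
$$\operatorname{dist}(z,W')\ge1/E(|z|)\qquad(z\notin W).\tag{4}$$
It suffices to compare points $z\in\partial W$ and $z'\in\partial W'$. On bounded sets use compactness. Far out, the points lie on tails of distinct periodic rays, so a bounded number of iterates moves them at least distance $1$ apart. On the unit disc about $z$, the derivatives of these iterates are at most $E(|z|)$.

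Define, independently of the frame,
$$Q=\{z:f^i(z)\notin W,\ 1\le i\le N\},\qquad Y=\{z:f^i(z)\notin\overline{W'},\ 1\le i\le N\}.$$
By (4), for $z\in Q$ the open set $Y$ contains the disc of radius $1/E(|z|)$ about $z$.

Let $n$ be good, take a frame of depth greater than $n+N$, and put $D_n=D(k_n\ldots k_{n+N-1})$. Any component of $Y$ that meets $D_n$ is contained in it. Thus $Q_n=Q\cap D_n$ is closed. By goodness and (3),
$$f^n(Z)\subset Q_n,\qquad f^i(Q_n)\subset\Pi(C)\quad(0\le i<N).$$
By (2), $D(k_j\ldots k_{n+N-1})$ misses $\gamma$ for $1\le j\le n$. Therefore
$$\Phi_n=\mathcal L_{k_0}\circ\dots\circ\mathcal L_{k_{n-1}}:D_n\to D(K|_{n+N})$$
is a univalent inverse of $f^n$.

**Lemma 4.** *Let $w$ be framed, let $m\ge0$, and let $n>\rho(m+1)$ be good. Then*
$$\operatorname{Re}f^m(w)\ge-E\bigl(n+\max_{j\le n}|z_j|\bigr),\qquad|\operatorname{Im}f^m(w)-2\pi s_m|\le C2^n.$$

*Proof.* Take a frame $Z\ni w$ of depth greater than $m+n+N+1$. Then $f^{m+1}(Z)$ misses $\Phi_n(D_n)$. By Koebe's theorem, the latter contains a disc about $c$ of radius $1/(4E(|z_n|)|(f^n)'(c)|)$. Since $|f(z)-c|=e^{\operatorname{Re}z}$, the first estimate follows.

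For the second, we first join $z_n$ to $\infty$ in $D_n$ by a curve of bounded total curvature. Fix a large constant $x_0$. If $\operatorname{Re}z_n<x_0$, follow $f^n(\gamma)$ until its real part is $x_0$. This part lies in a fixed bounded set and has a neighbourhood of fixed width in $D_n$. So it can be replaced by a polygonal path in $D_n$ with boundedly many edges.

Next move vertically to the first point $y\in\partial Q_n$. Then $f^i(y)\in\partial W$ for some $1\le i\le N$, so the whole orbit of $y$ lies in a fixed $\Pi(C)$. By (R2), $y$ lies on a ray tail of bounded total curvature, and $f^N$ maps this tail into $\Gamma$. Since $f^N(\gamma)$ misses $\Gamma$, the first $N$ images of the tail miss $\gamma$. Hence the tail stays in $D_n$. Follow it to $\infty$.

Round the corners, and discard the part before the last visit to $z_n$. Call the resulting curve $\beta_n$, and put $\beta_j=f^j\circ\Phi_n\circ\beta_n$. These curves avoid $c$, except at the initial point of $\beta_0$.

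We now use a variation estimate as in [FS]. For a regular curve $\beta$ avoiding $c$, with total curvature $\kappa(\beta)=\operatorname{Var}\arg\beta'$,
$$\operatorname{Var}\arg(\beta-c)\le\kappa(\beta)+\pi.$$
To see this, put $\theta=\arg(\beta-c)$ and $\alpha=\arg\beta'-\theta$. Since $\theta'$ has the sign of $\sin\alpha$, we have almost everywhere
$$|\theta'|\le|(\arg\beta')'|-\bigl(\operatorname{dist}(\alpha,2\pi\mathbb Z)\bigr)'.$$
Now integrate.

From $\beta_{j+1}'=(\beta_{j+1}-c)\beta_j'$ we obtain $\kappa(\beta_j)\le2\kappa(\beta_{j+1})+\pi$. Thus $\operatorname{Var}\arg(\beta_0-c)\le C2^n$.

So $\beta_0\setminus\{c\}$ has a lift $\tilde\beta$ running from real part $-\infty$ to $+\infty$ within $|\operatorname{Im}z|\le C2^n$, and asymptotic to $\mathbb R$ on the right. The connected set $f^m(Z)$ misses all translates $\tilde\beta+2\pi\mathrm ik$ and contains the far end of $g_{\sigma^ms}$. It therefore lies between the translates with $k=s_m\pm1$. ∎

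**Proposition 5.** *There are $T,R>0$ with the following property. Suppose that either*

* *(a) $c\in U$ is marked and $w=c$; or*
* *(b) $c=c_0$ is non-escaping and $w$ is framed.*

*Then for every good $n$, either $|f^n(w)|\le R$, or $f^n(w)$ lies on a dynamic ray at potential greater than $T$.*

*Proof.* We first show that, for all $m\ge0$,
$$f^m(w)-2\pi\mathrm is_m\in\Pi\bigl(E(\rho(m+1))\bigr).\tag{5}$$
In case (T1) this follows from (3). Assume (T2). In Lemma 4 we can take $n\le h(\rho(m+1))$, which bounds the imaginary part in (5).

The existence of one good time makes $\rho$ elementary. So for large $q$, the function $\chi=h_q$ satisfies $|\operatorname{Im}z_j|\le\chi(j)$ for all $j$. Let $\tau\le\infty$ be the first $j$ with $\operatorname{Re}z_j\ge4\chi(j)$. Then $|z_j|\le E(j)$ for $j\le\tau$.

We claim that, for $j\ge\tau$, the number $y=\operatorname{Re}z_j$ is at least $4\chi(j)$ and exceeds all earlier real parts. This holds at $\tau$. If it holds at $j$, then $|\operatorname{Im}z_{j+1}|\le e^{y/4}$, so $|\operatorname{Re}z_{j+1}|\ge e^y/2$. A positive sign continues the induction.

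A negative sign would produce an attracting cycle, by the classical argument of Baker and Rippon. Explicitly, let $\Delta$ be the disc about $c$ of radius $e^{-(j+1)(y+1)}$. Then $f^{j+1}(\Delta)$ lies within distance $1$ of $z_{j+1}$. Since $j\le y$ and $y$ is large, $f^{j+2}(\Delta)\subset\Delta$.

Such a disc misses all rays and their closures, so $z_{j+2}\in W_\mu$ for all large $\mu$. But $c$ is adapted, and (A2) and Lemma 1 put $z_{j+2}$ outside $W_\mu$ for large $\mu$. This proves the claim.

If $n\le\tau$, Lemma 4 now bounds the real part in (5). If $\tau<n$, then $c$ escapes, so we are in case (a). There $|z_m|\le E(n)$ for $m<\tau$, and $\operatorname{Re}z_m\ge0$ for $m\ge\tau$. This proves (5).

Now let $n$ be any good time. We have $\rho(n+i+1)<h(i+1)$ and $|s_{n+i}|\le F^i(p)$. By (5), there is a fixed $x_1\ge T_0$ such that
$$f^{n+i}(w)\in\Pi(F^i(x_1))\qquad(i\ge0).$$
Apply (R2)(ii), and take $T=2x_1$ and $R=5x_1$. ∎

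## 6. Landing in the dynamical plane

**Proposition 6.** *If $c_0$ is adapted and non-escaping, then every ray whose address has itinerary $K$ lands at $c_0$.*

*Proof.* First take $r=s$. By Lemma 3 and Proposition 5, for good $n$ the set
$$\{z_n\}\cup g_{\sigma^nr}((0,T])$$
lies in the fixed compact subset $Q\cap\{|z|\le R\}$ of $Y$. It lies in a single component $Y_n\subset D_n$ of $Y$, because $f^n(Z)$ is connected. Only finitely many components of $Y$ meet this compact set, and each meets it in a compact set.

Put $d_n=|\Phi_n'(z_n)|$ and $y_n=g_r(F^{-n}(T))$. Koebe's distortion theorem on these finitely many domains gives a constant $C$ such that:

* $|g_r(t)-c_0|\le Cd_n$ for $0<t\le F^{-n}(T)$;
* $|f^n|\le R+1$ on the disc of radius $d_n/C$ about $y_n$.

The strip $S_{k_0}$ contains no disc of radius greater than $\pi$. So $d_n$ is bounded, and hence so is $y_n$.

Suppose $d_n\not\to0$. Along a subsequence, $d_n$ is bounded below and $y_n$ converges. These iterates $f^n$ are then uniformly bounded on a fixed disc containing one of the escaping points $y_n$, which is impossible. Thus $d_n\to0$, and $g_r$ lands at $c_0$.

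Now $c_0$ is marked. By the second part of Lemma 3, the same argument applies to every $r$ with itinerary $K$. Such an $r$ is slow by (1). ∎

Let $\mathcal X=\{c:g_s^c\text{ lands at }c\}$.

**Corollary 7.** *The set $\mathcal X$ is closed and nonempty. It contains every finite accumulation point of $G_s(t)$ as $t\to0$. For each $c\in\mathcal X$, the points $z_n$ at good times form a bounded set.*

*Proof.* Let $c_0$ be a limit of marked parameters $c$ with $t_c\to0$, allowing $t_c=0$ and constant sequences. It is adapted by Lemma 2.

Fix a good $n$. By Proposition 5, (R1) and (R3), we have $|z_n(c)|\le R$ once $c\in U$ and $F^n(t_c)\le T$. Hence $|z_n(c_0)|\le R$. So $c_0$ is non-escaping, and $c_0\in\mathcal X$ by Proposition 6. Nonemptiness follows from (R4). ∎

## 7. Uniqueness

**Proposition 8.** *Let $c_0\in\partial\mathcal X$. For every sufficiently large $T$, we have $G_s(F^{-n}(T))\to c_0$ as $n\to\infty$ through good times.*

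*Proof.* Let $R$ bound $|z_n(c_0)|$ at good times. Take $T>R+2$ so large that (R2)(i) applies near $c_0$ to all good shifts $\sigma^ns$, for $t\ge T$.

It suffices to prove convergence along a subsequence of any given sequence of good times. So assume $z_n(c_0)\to\zeta$ and $\sigma^ns\to r$. Enlarge $\nu$ so that the orbit of $\zeta$ avoids $\Gamma$, and no shift of $r$ belongs to the cycle of $a_\nu$.

For the parameter $c_0$, let $P$ be the component of $\mathbb C\setminus f^{-N}(\Gamma)$ containing $\zeta$. It is simply connected, since stars are unbounded. For large $n$ it contains $z_n$, and hence $f^n(\gamma_{c_0})$. It therefore also contains $g_r([T,T+1])$, which avoids $f^{-N}(\Gamma)$.

Choose a conformal map $\psi$ from $P$ onto a disc centred at $0$, with $\psi(\zeta)=0$. Scale it so that $B=\psi^{-1}(\mathbb D)$ is relatively compact in $P$ and contains $g_r([T,T+1])$. Put
$$b_t(c)=\psi(g_{\sigma^ns}^c(t)),\qquad t\in[T,T+1].$$
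After shrinking $U$, the following hold for $c\in U$, uniformly for large $n$:

* $\overline B$ avoids $f_c^{-N}(\Gamma)$;
* $|b_t(c)|$ is bounded away from $0$ and $1$;
* $b_t(c)$ is Lipschitz in $c$ and bi-Lipschitz in $t$.

Let $V_n$ be the component of $\{c\in U:z_n(c)\in B\}$ containing $c_0$. It is simply connected by the argument principle.

*Step 1: if $c\in V_n$ and $z_n(c)=g_{\sigma^ns}^c(t)$ with $t\in[T,T+1]$, then $c=G_s(F^{-n}(t))$.*

For $c\in V_n$, the points $z_0,\dots,z_{n+N}$ avoid $\Gamma$, by invariance. So $f_c^{-m}(\Gamma)$ moves holomorphically over $V_n$ for $m\le n+N$. For $0\le j\le n$, let $P_j(c)$ be the component of $\mathbb C\setminus f_c^{-(n+N-j)}(\Gamma)$ containing $z_j$.

At $c_0$, use the frame $\gamma_{c_0}$. For $1\le i\le N$, the set $f^i(P)$ misses $\Gamma$ and contains $z_{n+i}\notin W$, so it misses $W$. Thus $P\subset D_n$. Descending induction and (2) give
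$$P_j(c_0)\subset D(k_j\ldots k_{n+N-1}),\qquad c_0\notin P_j(c_0)\quad(1\le j\le n).$$
By (R7), throughout $V_n$ we have $c\notin P_j(c)$ for $1\le j\le n$, and $P_n(c)$ is simply connected. Therefore $f_c^n:P_0(c)\to P_n(c)$ is conformal.

Again by (R7), $P_0(c)$ contains the far end of $g_s^c$, and $P_n(c)$ contains $g_{\sigma^ns}^c([T,\infty))$. The inverse branch thus sends $g_{\sigma^ns}^c(t)$ to $g_s^c(F^{-n}(t))$. It also sends $z_n$ to $c$, proving the assertion.

In particular, $z_n(c)-g_{\sigma^ns}^c(t)$ has at most one zero in $V_n$. This zero is simple. Indeed, suppose it has order $k$ at $c_1$. For $t'$ near $t$, put $\delta(c)=g_{\sigma^ns}^c(t')-g_{\sigma^ns}^c(t)$. Since $|\delta|\asymp|t'-t|$ on $U$, the logarithmic derivative of $\delta$ is bounded near $c_1$.

By Rouché's theorem, $z_n(c)-g_{\sigma^ns}^c(t)=\delta(c)$ has $k$ solutions near $c_1$, counted with multiplicity. They are simple, because the logarithmic derivative of the left side has a pole at $c_1$. Uniqueness at potential $t'$ gives $k=1$.

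*Step 2: $\operatorname{dist}(c_0,\partial V_n)\to0$.*

Otherwise a disc $\Delta$ about $c_0$ lies in infinitely many $V_n$, so no parameter in $\Delta$ escapes. The holomorphic functions
$$c\mapsto\frac{g_s^c(t)-c}{g_s^c(1)-c},\qquad0<t<1,$$
omit $0$ and $1$ on $\Delta$, and tend to $0$ at $c_0$ as $t\to0$. By the theorems of Montel and Hurwitz, they tend to $0$ on $\Delta$. Then $\Delta\subset\mathcal X$, contrary to $c_0\in\partial\mathcal X$.

*Step 3: solutions near $c_0$.*

Let $\varphi_n:\mathbb D\to V_n$ be conformal with $\varphi_n(0)=c_0$. Put $H_n=\psi\circ z_n\circ\varphi_n$. Then $H_n$ maps $\mathbb D$ into itself, and $H_n(0)\to0$.

By Step 2 and Beurling's harmonic measure estimate, the boundary values of $\varphi_n$ tend to $c_0$ in $L^1$. In particular, $\varphi_n\to c_0$ locally uniformly. Also, $|H_n|=1$ almost everywhere on the part of $\partial\mathbb D$ where $\varphi_n\notin\partial U$. Hence
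$$\int_{\partial\mathbb D}\bigl(|\varphi_n-c_0|+1-|H_n|\bigr)\,|d\xi|\to0.\tag{6}$$

For $|w|\le1$ and $c\in U$, with integrals over $[T,T+1]$,
$$\int\log|w-b_t(c)|\,dt\ge\int\log|1-\overline{b_t(c_0)}w|\,dt-C\bigl(|c-c_0|+1-|w|\bigr).\tag{7}$$
Indeed, the integrands agree when $|w|=1$ and $c=c_0$, and are uniformly Lipschitz for $|w|$ near $1$. For the remaining $w$, both integrals are bounded, since $b_t$ is bi-Lipschitz in $t$.

By Step 1, $H_n-b_t\circ\varphi_n$ has at most one zero $\xi_t$, and it is simple. Put $|\xi_t|=1$ if there is none. Apply Jensen's formula on $|\xi|=\varrho<1$, integrate in $t$, and use (7) with $w=H_n(\xi)$ and $c=\varphi_n(\xi)$. The integral on the right of (7) is then harmonic in $\xi$. Letting $\varrho\to1$ and using (6) and $H_n(0)\to0$, we get
$$\int\log\frac1{|\xi_t|}\,dt\ge\int\log\frac1{|b_t(c_0)|}\,dt-o(1).$$
So for some $t=t_n$, we have $|\xi_t|\le(1+o(1))|b_t(c_0)|$.

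Pass to a subsequence along which $H_n\to H$, $\xi_{t_n}\to\xi$ and $b_{t_n}(c_0)\to b$. Then $H(0)=0$, $H(\xi)=b\ne0$ and $|\xi|\le|b|<1$. By the Schwarz lemma, $H$ is a rotation.

By Hurwitz's theorem, $H_n-b_T\circ\varphi_n$ has a zero in a fixed compact subset of $\mathbb D$ for large $n$. Its image under $\varphi_n$ tends to $c_0$, and equals $G_s(F^{-n}(T))$ by Step 1. ∎

## 8. Proofs of Theorems A and C

**Theorem A(1), (2).** By Proposition 8, $\partial\mathcal X$ has at most one point. The set $\mathcal X$ is closed and nonempty, and it omits the escaping parameters. A point cannot separate the plane, so $\mathcal X$ is a single point $c(s)$.

The accumulation set of $G_s(t)$ on the sphere, as $t\to0$, is connected. It is contained in $\{c(s),\infty\}$ and is not $\{\infty\}$. So $G_s$ lands at $c(s)$.

**Theorem A(3).** Sufficiency is Proposition 6. Conversely, suppose $g_{s'}$ lands at $c$. Then $\sigma^js'\ne s$ for $j\ge1$, since $c$ is not periodic. So $g_{s'}\cup\{c\}$ avoids $f^{-j}(\gamma_c)$ for all $j\ge1$, and $s'$ has itinerary $K$.

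For good $n$, (S1) and (2) show that $L_{K|_{n+N}}$ is undefined at no more than $N$ points. So addresses with itinerary $K$ have at most $N+1$ different prefixes of length $n+N$. Hence there are at most $N+1$ such addresses.

Let $s'$ be one, and let $j\ge1$. By (S2) and Lemma 1, for large $\nu$ the interval $[a_\nu,b_\nu]$ contains $s$ and $s'$ but not $\sigma^js'$. So $\sigma^js'$ compares in the same way with $s$ and with $s'$. By (1), $s'$ has kneading sequence $K$, and $|s_j'-s_j|\le1$ for all $j$. Thus $s'$ is tame, and $c(s')=c(s)$ by uniqueness.

**Theorem A(4).** By Proposition 6 and uniqueness, it suffices to show that $c'$ is adapted. Condition (A1) is part of the hypothesis.

For (A2), consider two rays $r<r'$ in a star of $f^{-m}(\Gamma_\nu)$, with $\nu$ large for both parameters. By the argument principle, the singular value lies in the region between these rays exactly when $g_{0r'}$ and $g_{1r}$ land together. For $c(s)$ this happens exactly when $r<s<r'$. The same therefore holds for $c'$, so no star separates $c'$ from $g_s$. ∎

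**Theorem C.** If $s$ is bounded and non-recurrent, then $\rho$ is bounded, as shown in §9. For large $p$, every $n\ge1$ is good. By Corollary 7, $c(s)$ has bounded singular orbit. Its singular value is a limit of escaping points, so it lies in the Julia set.

Conversely, take $s$ from (R6). Suppose $\sigma^{n_k}s\to s$ with $n_k\ge1$. Then $g_{\sigma^{n_k}s}(t)\to g_s(t)$ for each $t>0$. The uniform length estimate gives $z_{n_k}\to c$. Hence $\operatorname{Re}z_{n_k-1}\to-\infty$, contradicting boundedness. So $s$ is non-recurrent, and $c=c(s)$. ∎

## 9. Proof of Theorem B

### Non-recurrent addresses

Suppose $s|_M$ occurs in $s$ only once. We show that $\rho$ is bounded; slowness then supplies infinitely many good times.

Call $s_i\ldots s_{i+M-1}$ the *window* at $i$. For $i\ge1$, this window decides whether $\sigma^is<s$. By (1), the window at $i$ and the letter $k_{i-1}$ determine the window at $i-1$.

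Suppose $\rho$ is unbounded. Choose $j_1,j_2,\dots$ with $\rho(j_{q+1})\ge t_q+M$, where $t_q=j_1+\dots+j_q$ and $t_0=0$. From $\rho(a+b)\ge\min(\rho(a),\rho(b)-a)$ we get
$$\rho(t_q-t_l)\ge t_l+M\qquad(q>l\ge0).$$
In particular, $\rho(t_q)\ge M$. By (1), the windows at the times $t_q$ take at most $2^M$ values.

Choose $t_l<t_q$ with equal windows. Working backwards $t_l$ steps shows that the windows at $0$ and $t_q-t_l$ agree, a contradiction.

### Bounded addresses

We may discard the countably many eventually periodic addresses. Put
$$\mathcal C_N=\bigcup_{\rho(j)\ge N}[j,j+\rho(j))\subset\mathbb N.$$

*Claim 1: if some $\mathcal C_N$ has upper density less than $1$, then $s$ is tame.*

The hypothesis implies $\rho(j)\le\Lambda j$ for some $\Lambda$. If $j<j'$ both have $\rho\ge\ell$, then $\rho(j'-j)\ge\ell-(j'-j)$. Hence $j$ and $j'-j$ are both at least $\ell/(\Lambda+1)$. So at most $(\Lambda+1)y/\ell$ indices $j\le y$ have $\rho(j)\ge\ell$.

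The number of $n\le x$ with $\rho(n+i)\ge A2^i$ for some $i\ge0$ is therefore at most
$$\sum_{i\ge0}\frac{(\Lambda+1)(x+i)}{A2^i}\le\frac{4(\Lambda+1)x}{A}.$$
For large $A$, the times $n\notin\mathcal C_N$ with $\rho(n+i)<A2^i$ for all $i$ thus have positive lower density.

For these times, $j+\rho(j)<n+N$ whenever $j\le n$. So they are all $p$-good for one large $p$. Positive lower density gives (T2), after increasing $p$.

*Claim 2: each word $K|_x$ arises from at most $\exp O(\log^2x)$ prefixes $s|_x$.*

Let $y<y'\le2y$, and suppose $s|_y$ and $K|_{y'}$ are known. A comparison between two of $s,\sigma s,\dots,\sigma^{y-1}s$ is either decided by $s|_y$, or reduces to comparing $\sigma^ys$ with $vvv\ldots$ for a proper suffix $v$ of $s|_y$. So these $y$ shifts have at most $y$ possible orders. There are $y+1$ possible positions for $\sigma^{y'}s$ among them.

These data determine $s_{y'-1},\dots,s_y$ successively by (1). Indeed, for $y<i\le y'$, the comparison of $\sigma^is$ with $s$ is decided by entries already known, or by the comparison of $\sigma^{y'}s$ with $\sigma^{y'-i}s$. So there are at most $y(y+1)$ extensions from length $y$ to length $y'$. Repeated doubling proves the claim.

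*The dimension estimate.* Let $s$ be non-tame, and fix $N$. By Claim 1, for infinitely many $x$, all but $x/N$ points of $[0,x)$ lie in $\mathcal C_N$.

Cover $\mathcal C_N\cap[0,x)$ by a minimal subfamily of its defining intervals. No point lies in three of them, so there are at most $2x/N+2$. Their left and right endpoints occur in the same order. On each interval, $K$ copies its own earlier entries. Hence $K|_x$ is determined by the two sets of endpoints, truncated at $x$, and the uncovered letters.

For large $x$ this leaves at most $e^{\epsilon_Nx}$ words $K|_x$, where $\epsilon_N\to0$ as $N\to\infty$. By Claim 2, it leaves at most $e^{2\epsilon_Nx}$ prefixes $s|_x$.

Every remaining non-tame address lies in one of these cylinders for infinitely many $x$. Cylinders of length $x$ have diameter $(2M+1)^{-x}$, so the Hausdorff dimension is at most $2\epsilon_N/\log(2M+1)$. Let $N\to\infty$. ∎
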